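# When Do Conservative Backbone Curves Account for All Forced Responses? An Integrability Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melnikov's method predicts that an elliptic nonlinear normal mode, weakly damped and forced above a threshold at its own frequency, gives rise to two periodic responses. Here we determine when these are the only steady states near the mode. We treat analytic mechanical systems with mass-proportional damping, at arbitrary amplitude and under explicit twist conditions. For two degrees of freedom and almost every forcing frequency, there are just two possibilities. If the conservative limit is integrable near the mode, every motion that stays in a fixed neighbourhood converges to one of the two predicted responses. If it is not, the number of attractors in every neighbourhood tends to infinity as forcing and damping vanish at a fixed ratio. For any number of degrees of freedom, we show that the prediction is complete in a slowly shrinking tube, and we give a criterion for unbounded multistability outside it. We verify this criterion for chains of Duffing oscillators.

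## 1. Introduction

The resonances of lightly damped structures are commonly read off from the periodic orbits of their conservative limit, known as nonlinear normal modes [1, 2]. Cenedese and Haller gave this practice a rigorous basis. They showed that a scalar Melnikov function selects the orbits of a conservative backbone curve that survive as forced responses [3], and they determined the stability of these responses [4]. Under monoharmonic forcing above a threshold, a conservative orbit yields two responses.

In applications, however, the frequency response diagram is used as a list of *all* the steady states near a mode. For one degree of freedom, this use is supported by the classic analysis of resonance zones [5, 6]. For more degrees of freedom, the results of [3, 4] concern orbits of one prescribed period. Spectral submanifolds [7] require the forcing to be small for fixed damping, and their known convergence to the conservative limit [8] concerns unforced motion near an equilibrium. None of these results excludes further attractors.

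There is also evidence that such attractors exist. Weakly dissipative maps can have very many of them [9, 10], because elliptic periodic orbits become sinks under damping [11], and such orbits abound in generic conservative systems [12, 13]. This mechanism does not settle the present problem. Here the forcing vanishes with the damping, so a conservative orbit contributes only if its period is exactly commensurate with that of the forcing. Moreover, genericity arguments do not tell which systems are exceptional.

In this paper, we show that, for two degrees of freedom and almost every frequency, the exceptional systems are exactly the locally integrable ones. Near the mode, there is then either one attractor or a number of attractors that grows without bound. We assume nothing about the way in which integrability fails. For any number of degrees of freedom, we prove that the Melnikov responses are the only steady states within a distance of the backbone given by any small power of the damping. We also give a condition under which attractors proliferate beyond that distance.

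Our proofs build on several earlier ideas. Poincaré identified the break-up of resonant tori as an obstruction to integrability [14]. De la Llave proved a converse for analytic families issuing from an integrable system [15], by a quadratic iteration in which the small divisors cancel; see also Ito [16]. We use an iteration of this kind, but stop it at the first broken resonance, where the system is close enough to integrable for an attractor to be constructed. For stability, we use the pairing of multipliers under mass-proportional damping [17, 4].

We first state our results and then apply them to a chain of oscillators. The proofs of the theorems are in Appendix A.

## 2. Setup

We consider a mechanical system with $N\ge2$ degrees of freedom and real-analytic Hamiltonian $H=\frac12\langle p,M^{-1}(q)p\rangle+V(q)$. With monoharmonic forcing and mass-proportional damping, its equations of motion are

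$$\dot q=\partial_pH,\qquad \dot p=-\partial_qH+\varepsilon\,(ef\cos\Omega t-p). \tag{1}$$

Here $f\in\mathbb R^N$ is fixed, and $e>0$ is the ratio of forcing to damping.

A *backbone segment* is an analytic family of periodic orbits $\mathcal Z_I$ of the $\varepsilon=0$ limit, parametrised by the action $I=\frac1{2\pi}\oint p\cdot dq>0$ in a compact interval. We denote their frequency by $\omega(I)$. We assume that their Floquet multipliers are $1$, $1$ and $e^{\pm2\pi i\alpha_k(I)}$, $k=1,\dots,N-1$, with real $\alpha_k$. We also assume that $\sum n_k\alpha_k\notin\mathbb Z$ for integer vectors with $0<|n|\le4$. An orbit is *nonresonant* if this holds for all $n\neq0$.

We use the Birkhoff normal form along the family [18, 19]. If the last condition holds at $I_0$ for $0<|n|\le d$, then there are analytic coordinates $(\theta,I,z)$ near $\mathcal Z_{I_0}$, with $z_k=\sqrt{J_k}\,e^{i\varphi_k}$, in which the backbone is $z=0$ and

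$$p\cdot dq=I\,d\theta+\sum_kJ_k\,d\varphi_k+dS,\qquad H=h(I,J_1,\dots,J_{N-1})+O(|z|^{d+1}). \tag{2}$$

The formulae $\omega=\partial_Ih$ and $\alpha_k=\partial_{J_k}h/\partial_Ih$ extend $\omega$ and $\alpha_k$ off the backbone. A *turn* is an increase of $\theta$ by $2\pi$. We single out one transverse mode and write $J=J_1$, $\varphi=\varphi_1$, $\alpha=\alpha_1$.

**Definition 2.1.** The conservative limit is *integrable near* $\mathcal Z_{I_0}$ if the analytic coordinates in (2) can be chosen so that the remainder vanishes in a neighbourhood of $\mathcal Z_{I_0}$.

Let $A(I)$ be the amplitude of the first harmonic of $\langle f,q\rangle$ along $\mathcal Z_I$.

**Definition 2.2.** A backbone segment is *regular* if, at all its points,

$$A>0,\qquad h_{II}\ne0,\qquad \alpha_I\neq0,\qquad h_{II}h_{JJ}-h_{IJ}^2\ne0,\qquad \alpha_J-\alpha\alpha_I\ne0. \tag{3}$$

The last two inequalities are the usual Kolmogorov and isoenergetic twist conditions. They involve only the normal form of order four.

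For $\Omega=\omega(I)$, the Melnikov function of [3] is, up to a phase shift,

$$\mathcal M(s)=\pi eA(I)\sin\Omega s-2\pi I. \tag{4}$$

It has two simple zeros per period when $e>e_*(I):=2I/A(I)$.

## 3. Completeness of the forced responses predicted from a backbone curve

Throughout this section, the backbone segment is regular.

### 3.1 Responses close to the backbone

Fix an interior point $I_0$ and set $\Omega=\omega(I_0)$. Let $\mathcal U(\delta,r)$ be the set of points at a distance less than $r$ from the orbits $\mathcal Z_I$ with $|I-I_0|\le\delta$.

**Definition 3.1.** The Melnikov prediction is *complete* in a set $\mathcal U$ if both of the following hold:

- (a) System (1) has two $2\pi/\Omega$-periodic solutions in $\mathcal U$ that are $O(\varepsilon)$-close to $\mathcal Z_{I_0}$. One is asymptotically stable and the other is of saddle type.
- (b) Every solution that stays in $\mathcal U$ for all large $t$ converges to one of these two.

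Completeness therefore excludes subharmonic, quasi-periodic and chaotic responses in $\mathcal U$.

**Theorem 3.1.** *Let $\mathcal Z_{I_0}$ be nonresonant, $e>e_*(I_0)$ and $0<a<1$. Then there is $\delta>0$ such that the Melnikov prediction is complete in $\mathcal U(\delta,\varepsilon^a)$ for all small $\varepsilon>0$. If the conservative limit is integrable near $\mathcal Z_{I_0}$, the same holds in the fixed neighbourhood $\mathcal U(\delta,\delta)$.*

We prove Theorem 3.1 in Appendix A.2. Property (a) is known from [3, 4], and the theorem adds (b).

### 3.2 The dichotomy for two degrees of freedom

**Definition 3.2.** The orbit $\mathcal Z_I$ is *unboundedly multistable* if the following holds for $\Omega=\omega(I)$. For every $e>e_*(I)$, every neighbourhood $\mathcal U$ of $\mathcal Z_I$ and every $n\in\mathbb N$, there is $\varepsilon_0>0$ such that system (1) has at least $n$ distinct asymptotically stable periodic orbits in $\mathcal U$ for all $0<\varepsilon<\varepsilon_0$.

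Our main result is the following.

**Theorem 3.2.** *Let $N=2$. For almost every $I$, exactly one of the following holds:*

- *(i) The conservative limit is integrable near $\mathcal Z_I$. For every $e>e_*(I)$, the Melnikov prediction is complete in a fixed neighbourhood of $\mathcal Z_I$ for all small $\varepsilon>0$.*
- *(ii) The conservative limit is not integrable near $\mathcal Z_I$, and $\mathcal Z_I$ is unboundedly multistable.*

We prove Theorem 3.2 in Appendix A.3. The additional attractors in case (ii) are subharmonic responses of period $2\pi m/\Omega$ with $m$ large. They require no more forcing than the two responses predicted by (4).

**Remark 3.1.** Each additional attractor converges, as $\varepsilon\to0$, to a conservative orbit off the backbone. It therefore lies outside the tube of Theorem 3.1 for small $\varepsilon$. Theorem 3.2 shows that, at almost every frequency, this tube must shrink unless the system is locally integrable.

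### 3.3 Arbitrary numbers of degrees of freedom

A *resonance* is a fraction $l/m$ in lowest terms that equals $\alpha$ at some orbit $\mathcal Z_*$ of the segment.

**Definition 3.3.** The resonance $l/m$ is *intact* if every neighbourhood of $\mathcal Z_*$ contains a three-dimensional manifold of periodic orbits that close after $m$ turns. Otherwise it is *broken*.

In an integrable system, the resonant tori make every resonance intact. A generic subharmonic bifurcation [12] produces finitely many branches of orbits, and hence a broken resonance.

**Theorem 3.3.** *Let $N\ge2$. Assume that the segment contains a nonresonant orbit and that every resonance $l/m$ with $l$ and $m$ odd is broken. Then $\mathcal Z_I$ is unboundedly multistable for almost every $I$.*

We also prove Theorem 3.3 in Appendix A.3.

## 4. Example

Consider a chain of Duffing oscillators forced at its first mass:

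$$H=\sum_{i=1}^N\Big(\tfrac12p_i^2+\tfrac12\omega_i^2q_i^2+\tfrac14q_i^4\Big)+\frac c2\sum_{i=1}^{N-1}(q_{i+1}-q_i)^2,\qquad f=(1,0,\dots,0). \tag{5}$$

We take all $\omega_i>0$, with $\omega_2,\dots,\omega_N$ rationally independent. For $c=0$, the motions of the first mass alone form a backbone with $\alpha_k=\omega_{k+1}/\omega(I)$. Choose any compact segment of it that avoids the isolated points where a relation of order at most four holds. On this segment,

$$A>0,\qquad h_{II},\,h_{JJ}>0,\qquad h_{IJ}=0,\qquad \alpha_I<0<\alpha_J.$$

The segment is therefore regular. It continues analytically, together with a slightly longer one, to regular segments for $|c|<c_0$.

**Proposition 4.1.** *For all but countably many sufficiently small $c$, almost every orbit of the continued segment is unboundedly multistable.*

*Proof.* We check the hypotheses of Theorem 3.3. No integer relation among $1,\alpha_1,\dots,\alpha_{N-1}$ holds identically in $I$ at $c=0$. By analyticity, the same is true for all but countably many $c$, and nonresonant orbits then exist.

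Now fix a resonance with $l$ and $m$ odd. For $k\geq2$, the numbers $m\alpha_k$ at the resonant orbit are irrational at $c=0$, so they are integers only for isolated $c$. For the other values of $c$, Remark A.1 provides a function $\beta$ that vanishes identically exactly when the resonance is intact. Its Taylor coefficients are meromorphic in $c$. Hence the resonance is intact either for at most countably many $c$ or for all $c$ near zero. A similar alternative for twist maps appears in [20].

In the second case, we obtain periodic orbits that depend analytically on $c$ and fill, at $c=0$, a resonant torus of the first two oscillators. The coupling forces do no net work on the second mass along these orbits. Dividing this work by $c$ and letting $c\to0$ gives

$$\oint q_1(t)\,\dot q_2(t+s)\,dt=0\qquad\text{for all }s.$$

However, the $l$-th harmonic of $q_1$ and the $m$-th harmonic of $q_2$ have the same frequency. Neither vanishes, since the Jacobi function $\operatorname{cn}$ contains every odd harmonic. This contradiction excludes the second case. There are countably many resonances, so the claim follows. ∎

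## 5. Conclusion

We have determined when the Melnikov analysis of a backbone curve finds all nearby steady states. For two degrees of freedom and almost every frequency, it does so in a fixed neighbourhood exactly when the conservative limit is locally integrable. Otherwise, it misses a number of attractors that tends to infinity in the conservative limit. For any number of degrees of freedom, the prediction remains complete in a slowly shrinking tube, while chains of Duffing oscillators show unbounded multistability outside it.

Our analysis is limited to analytic systems with mass-proportional damping. We do not estimate the damping levels at which the additional attractors appear, and we expect them to be very small for high-order resonances. For $N\ge3$, we give sufficient conditions for each of the two behaviours, but we do not prove a dichotomy.

## Appendix A. Proofs of the theorems in section 3

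### A.1 Preparatory results

By the first identity in (2), system (1) reads

$$\dot\theta=\partial_I\mathcal H,\qquad \dot I=-\partial_\theta\mathcal H-\varepsilon I,\qquad \dot z=i\partial_{\bar z}\mathcal H-\tfrac\varepsilon2z, \tag{6}$$

where $\mathcal H=H+\varepsilon H_1$ and $H_1=S-e\langle f,q\rangle\cos\Omega t$. Exact canonical transformations, including time-periodic ones, preserve this form with a new $\mathcal H$. Below, $c$ and $C$ denote positive constants, and $x\asymp y$ means $c\le|x/y|\le C$.

Fix a nonresonant interior orbit $\mathcal Z_{I_0}$, with $\Omega_0=\omega(I_0)$ and $\alpha_0=\alpha(I_0)$. At this orbit, set

$$\kappa=\alpha_J-\frac{\alpha_Ih_{IJ}}{h_{II}}=\frac{h_{II}h_{JJ}-h_{IJ}^2}{\omega\,h_{II}}\ne0 .$$

Let $L$ be a large integer and take the normal form (2) with $d=2L+3$. For small $R>0$, rescale

$$I=I_0+Ru,\qquad z\to\sqrt R\,z,\qquad H\to (H-H|_{\mathcal Z_{I_0}})/R .$$

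On bounded sets, the remainder is then at most $R^L$. We denote the rescaled normal form by $h^0$ and treat $w=\bar z$ as an independent complex variable. We write $j=z_1w_1$ and $z'=(z_k,w_k)_{k\ge2}$. The variables $z'$ are absent for $N=2$.

Let $h$ be any function of the actions that is $O(R^2)$-close to $h^0$ in $C^3$. Define $\omega$ and $\alpha_k$ from $h$, and put $\ell=(\alpha|_{z'=0}-\alpha_0)/(\kappa R)$. At $z'=0$, with coefficients evaluated at $\mathcal Z_{I_0}$ before rescaling,

$$\ell=\frac{\alpha_Iu+\alpha_Jj}{\kappa}+O(R),\qquad \omega=\Omega_0+R\,\frac{\kappa h_{II}}{\alpha_I}(\ell-j)+O(R^2). \tag{7}$$

Thus $\ell$ can replace $u$ as a coordinate. For $\frac14\le\sigma\le\frac12$, $\ell_c\in\{0,1\}$ and a small fixed $\gamma>0$, let

$$\mathcal D(\sigma)=\{|\operatorname{Im}\theta|<\gamma\sigma,\ \ |\ell-\ell_c|<\sigma,\ \ |z_k|,|w_k|<2+\sigma\}.$$

A *window* is a real-analytic coordinate system on $\mathcal D(\sigma)$, together with numbers $\Lambda\ge1/R$, $\delta\in[1/\Lambda,1/64]$ and $\mu\le\Lambda^{-L/2}$, such that

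$$H=h+P,\qquad P=O(|z|^3),\qquad |P|\le\mu .$$

Its coordinates must differ from the rescaled ones by an exact canonical map that fixes the backbone and is $O(R^2)$-close to the identity in $C^3$.

We write $O^*(x)$ for a quantity bounded by $\Lambda^Cx$, with an exponent independent of $L$ and of the window. By Cauchy's estimates, such bounds pass to derivatives when $\sigma$ is reduced by $\delta$. Only finitely many exponents occur below. We fix $L$ much larger than all of them, and then take $R$ small.

For a resonance $l/m$, put $\ell_*=(l/m-\alpha_0)/(\kappa R)$. The resonance *lies in the window* if $m\le\Lambda$ and $|\ell_*-\ell_c|\le\sigma-2\delta$. For $N>2$, we also require that $mR\le1$ and that, throughout the window, the numbers $1$ and $e^{\pm2\pi im\alpha_k}$, $k\ge2$, keep a mutual distance bounded below independently of $R$.

**Lemma A.1.** *Let $l/m$ lie in a window, and write $z_1=\rho e^{i\varphi}$, $w_1=\rho e^{-i\varphi}$, $z'=\rho\zeta$. Let $\varphi$ be real, and let $\theta$ and $\rho$ be complex with $|\operatorname{Im}\theta|\le\gamma(\sigma-2\delta)$ and $|\rho|\le2+\sigma-2\delta$.*

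*Then there is a unique initial value $(\ell,\zeta)$ within $\Lambda^{-3}$ of $(\ell_*,0)$ for which, after $m$ turns, $\varphi$ has increased by $2\pi l$ and $z'$ has returned to its initial value. The increment $\beta(\theta,\rho,\varphi)$ of $j$ along this orbit is analytic, and*

$$\beta=-\frac{2\pi m}{\omega}\langle\partial_\varphi P\rangle+O^*(\mu^2). \tag{8}$$

*Here $\langle\cdot\rangle$ is the mean along $(\theta+mt,\varphi+lt)$, $0\le t\le2\pi$, at $\ell=\ell_*$ and $z'=0$. The resonance is intact if and only if $\beta\equiv0$.*

*Proof.* Use $\theta$ as the independent variable, with real increments. Since $P=O(|z|^3)$, the equations for $(u,\rho,\varphi,\zeta)$ are holomorphic also at $\rho=0$. Up to terms $O^*(\mu)$, they keep $u$ and $\log\rho$ constant, advance $\varphi$ at the rate $\alpha$, and rotate $\zeta$ at the rates $\pm\alpha_k$. For the stated initial values, $\operatorname{Im}\varphi=O(\Lambda^{-2})$ over $m$ turns, so the orbit stays in $\mathcal D(\sigma-\delta)$.

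We divide the return condition for $z'$ by the initial value of $\rho$. As $e^{\pm2\pi im\alpha_k}$ stays away from $1$, this condition determines $\zeta=O^*(\mu)$. The condition on $\varphi$ then reads $2\pi m\kappa R(\ell-\ell_*)=O^*(\mu)$ and determines $\ell=\ell_*+O^*(\mu)$. Both solutions are unique and analytic by the contraction principle. The orbit is thus $O^*(\mu)$-close to the resonant linear motion. Integrating $dj/d\theta=-\partial_\varphi P/(\omega+\partial_uP)$ along it gives (8).

Since $H$ is conserved and $\partial_uH\neq0$, a real orbit of this family is closed exactly when $\beta=0$. Conversely, consider any orbit near $\mathcal Z_*$ that closes after $m$ turns. The return condition gives $z'=O(|z|^2)$, so the orbit lies either on the backbone or in this family. If the resonance is intact, $\beta$ therefore vanishes on a real open set, and hence identically. If $\beta\equiv0$, the family consists of closed orbits. These tend to $\mathcal Z_*$ as $\rho\to0$, so the resonance is intact. ∎

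**Remark A.1.** For small $\rho$, the implicit function theorem gives the same construction and the same criterion in any coordinates (2), provided that $m\alpha_k\notin\mathbb Z$ at $\mathcal Z_*$ for $k\ge2$. The Taylor coefficients of $\beta$ in $\rho$ are found recursively. The only denominators that can vanish are $e^{\pm2\pi im\alpha_k}-1$, so these coefficients are meromorphic in any analytic parameter.

**Proposition A.2.** *Let $N=2$ and let $R$ be small.*

- *(i) If all resonances with $|\ell_*|\le\frac12$ are intact, then the conservative limit is integrable near $\mathcal Z_{I_0}$.*
- *(ii) If there is a broken resonance with $\ell_*=1$, then some broken resonance lies in a window with $\ell_c=1$.*

*Proof.* Take $\ell_c=0$ in case (i) and $\ell_c=1$ in case (ii). For $r\ge0$, set

$$\delta_r=2^{-r-6},\qquad \sigma_0=\tfrac12,\qquad \sigma_{r+1}=\sigma_r-8\delta_r,$$

$$\mu_r=R^{L(3/2)^r},\qquad K_r=\delta_r^{-1}\log^2\mu_r,\qquad \Lambda_r=K_r/R .$$

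For small $R$, we have $\mu_r\le\Lambda_r^{-L/2}$ for all $r$. The rescaled coordinates form window number $0$. Given window $r$, we stop if a broken resonance with $m\le K_r$ lies in it. Otherwise we construct window $r+1$ as follows, omitting the index $r$.

Split $P=\sum P_{kn}$ into harmonics proportional to $e^{i(k\theta+n\varphi)}$. The complex shifts of $\theta$ and the maps $(z,w)\mapsto(\lambda z,w/\lambda)$ preserve $\ell$. Hence $|P_{kn}|\le\mu e^{-c\delta(|k|+|n|)}$ on $\mathcal D(\sigma-\delta)$. The harmonics with $|k|+|n|>K$ therefore sum to $O^*(\mu^2)$.

For $0<|k|+|n|\le K$, the divisor is $\omega(k+n\alpha)$. It is bounded below if $n=0$. Otherwise it equals $\omega n\kappa R(\ell-\ell_*)$, where $\ell_*$ corresponds to $l/m=-k/n$. If this fraction does not lie in the window, the modulus of the divisor exceeds $cR\delta$ on $\mathcal D(\sigma-3\delta)$. In these two cases, we put $Q_{kn}=0$.

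If $l/m$ lies in the window, it is intact. Also $|n|\ge3$, because $\alpha_0$ is irrational and $R$ is small. Lemma A.1 gives $\langle\partial_\varphi P\rangle=O^*(\mu^2)$ for $|z|=|w|=2+\sigma-2\delta$, since every such point has complex $\rho$ and real $\varphi$. The maximum principle extends this bound to the polydisc. The $(k,n)$ harmonic of $\langle\partial_\varphi P\rangle$ is $inQ_{kn}$, where

$$Q_{kn}(\theta,z,w):=P_{kn}|_{\ell=\ell_*}.$$

Hence $Q_{kn}=O^*(\mu^2)$.

Now define

$$\chi=\sum_{0<|k|+|n|\le K}\frac{P_{kn}-Q_{kn}}{i\omega(k+n\alpha)} .$$

Each numerator vanishes wherever its denominator does. By the maximum principle in $\ell$, the function $\chi$ is holomorphic and $O^*(\mu)$ on $\mathcal D(\sigma-3\delta)$. It is real at real points and is $O(|z|^3)$.

The time-one map of $\chi$ transforms $H$ into $(h+P_{00})+P_+$ on $\mathcal D(\sigma-7\delta)$. The new remainder consists of the $Q_{kn}$, the discarded harmonics and terms of second order. Hence $P_+=O(|z|^3)$ and

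$$|P_+|\le\Lambda^C\mu^2\le\mu^{3/2}.$$

The function $\ell$ changes by $O^*(\mu)\ll\delta$, so the new domain $\mathcal D(\sigma-8\delta)$ lies in the old $\mathcal D(\sigma-7\delta)$. The changes in $h$ and in the coordinates, summed over all steps, are at most $\sum\Lambda_r^C\mu_r\le R^2$ in $C^3$. We have thus obtained window $r+1$.

In case (i), the iteration never stops. The transformations converge uniformly on a complex neighbourhood of $\mathcal Z_{I_0}$, and the remainder tends to zero. In case (ii), the iteration must stop, because $K_r\to\infty$. ∎

The next result turns a broken resonance into an attractor. It allows the periodic orbits of that resonance to be degenerate.

**Proposition A.3.** *Let $N\geq2$, and assume that $|\alpha_0-l/m|\ge c/m^3$ for all fractions $l/m$. There is $c_1>0$ such that, for each $n\in\mathbb N$ and all small $R$, the following holds.*

*Suppose that a broken resonance $l/m$ lies in a window with $\ell_c=1$. Then, for a set of $\Omega$ filling at least half of the interval $|\Omega-\Omega_0|\le c_1R$, there is a conservative periodic orbit $\Gamma$ such that:*

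- *(i) $\Gamma$ lies off the backbone and is $O(\sqrt R)$-close to $\mathcal Z_{I_0}$;*
- *(ii) for each $e\in[(1+\frac1n)e_*(I_0),n]$ and all small $\varepsilon>0$, system (1) has an asymptotically stable $2\pi m/\Omega$-periodic orbit, which tends to $\Gamma$ as $\varepsilon\to0$.*

*Proof.* **Step 1: the conservative return map.** On the real section $\theta=0$, use the coordinates $(E,j,\varphi,z')$ with $E=H$. Let $F$ be the return map after $m$ turns and $\tau$ the return time. Near the resonance, the points at which $z'$ returns to its initial value form a graph $z'=O^*(\mu)$ over $(E,j,\varphi)$. On this graph, let $B$ be the increment of $j$, and let $2\pi l+D$ be the increment of $\varphi$. Up to errors that are $O^*(\mu)$ together with their derivatives,

$$B=0,\qquad D=2\pi(m\alpha-l),\qquad \tau=2\pi m/\omega .$$

By (3) and (7), we have $D_j\asymp mR$ and $\det\partial(\tau,D)/\partial(E,j)\asymp m^2R^2$.

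The surface $\Sigma=\{D=0\}$ is the one found in Lemma A.1. We parametrise its part $|j-\ell_*|\le\frac14$ by $T=\tau$ and $\varphi$. There, $\frac14\le j\le\frac74$. By (7), for a suitable $c_1$, the range of $T$ contains the interval

$$\mathcal T=\{2\pi m/\Omega:\ |\Omega-\Omega_0|\le c_1R\},\qquad |\mathcal T|\asymp mR .$$

Write $b(T,\varphi)$ and $E(T,\varphi)$ for $B$ and $E$ on $\Sigma$. The last condition in (3) gives $E_T\asymp1/(mR)$. Since the resonance is broken, $b\not\equiv0$.

Let $\vartheta$ be the canonical one-form. By the Poincaré–Cartan formula, $F^*\vartheta-\vartheta+\tau\,dE$ is exact. On $\Sigma$, this form equals $b\,d\varphi+T\,dE$. Therefore

$$\oint b(T,\varphi)\,d\varphi=0,\qquad E_\varphi=-b_T. \tag{9}$$

At fixed $E$, the derivative $F'$ of $F$ is a symplectic matrix. For $N>2$, the eigenvalues belonging to $z'$ are simple, lie on the unit circle and stay away from $1$. Let $2-\eta$ be the sum of the other two eigenvalues. Eliminating $z'$ from $\det(\mathrm{Id}-F')$ shows that $\eta=(1+o(1))(B_jD_\varphi-B_\varphi D_j)$ as $R\to0$. The last factor is $-D_j$ times the derivative of $B$ along $\Sigma$ at fixed $E$. Using (9), we obtain on $\Sigma$

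$$\eta=-(1+o(1))\,D_j\Big(b_\varphi+\frac{b_T^2}{E_T}\Big)=O^*(\mu). \tag{10}$$

**Step 2: the choice of $\Gamma$.** Assume $D_j<0$. In the opposite case, replace $b$ by $-b$ in this step. By (9), the primitive $\int_0^\varphi b$ is periodic in $\varphi$. Let $g(T)$ be its minimum.

By the Weierstrass preparation theorem, for $T$ outside a countable set, this minimum is attained locally along an analytic curve $\varphi_*(T)$, near which

$$b=(\varphi-\varphi_*(T))^\nu\,\tilde b(T,\varphi),\qquad \tilde b>0,\quad \nu\text{ odd}. \tag{11}$$

Let $\mu'=O^*(\mu)$ bound the first two $T$-derivatives of the primitive. Then $|g'|\le\mu'$, and $g-\mu'T^2/2$ is concave. Where $\nu=1$, differentiation along $\varphi_*$ gives $g''\le\mu'-b_T^2/b_\varphi$. It follows that

$$\int_{\{\nu=1\}}\frac{b_T^2}{b_\varphi}\,dT\le2\mu'+\mu'|\mathcal T| .$$

Hence the set of $T$ for which $\nu=1$ and $b_T^2/b_\varphi>|E_T|/2$ has measure $O^*(\mu)\ll|\mathcal T|$. We discard this set and the countable set above.

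For each remaining $T=2\pi m/\Omega$, let $\Gamma$ be the closed orbit through the point $(T,\varphi_*(T))$ of $\Sigma$. It satisfies (i). If $\nu>1$, then $b_T^2=o(b_\varphi)$ near $\varphi_*$. Thus, for every $\nu$, (10) shows that $\eta$ is a positive function times $(\varphi-\varphi_*)^{\nu-1}$ near $\varphi_*$.

**Step 3: the forced response.** From now on, $R$ and $T$ are fixed as $\varepsilon\to0$. Let $s$ be the time at which a solution of (1) crosses the section. We look for a solution that returns to the same point after $m$ turns, at time $s+T$.

The conditions on the return time, on $\varphi$ and on $z'$ determine $(E,j,z')$ as functions of $(s,\varphi,\varepsilon)$, within $O(\varepsilon)$ of $\Sigma$. The conditions on $E$ and $j$ then take the form

$$\varepsilon W(s,\varphi,\varepsilon)=0,\qquad b(T,\varphi)+\varepsilon G(s,\varphi,\varepsilon)=0. \tag{12}$$

Here $RW(s,\varphi_*,0)$ is the work of $ef\cos\Omega t-p$ along $\Gamma$. Along $\Gamma$, we have $\theta=\Omega(t-s)+O^*(\mu)$. Hence this work, divided by $m$, tends in $C^1$ to the Melnikov function (4) of $\mathcal Z_{I_0}$ as $R\to0$, up to a phase shift. Therefore $W(\cdot,\varphi_*,0)$ has two simple zeros with opposite slopes.

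We next show that $G(s,\varphi_*,0)\ne0$. The conservative flow preserves $j$ up to $O^*(\mu)$ in $C^1$, and the first-order corrections to the eliminated variables are $O^*(1)$. By (6),

$$G(s,\varphi_*,0)=-\int_s^{s+T}\big(j+R^{-1}\partial_\varphi H_1\big)\,dt+O^*(\mu),$$

where the integral may be taken along the resonant linear motion. In the mean of $\partial_\varphi H_1$, only harmonics whose $\varphi$-index is a nonzero multiple of $m$ survive. This function is bounded on the window, and $|z_1|<\sqrt2$ along the motion. Its mean is therefore $O(2^{-m/2})$. The Diophantine assumption gives $m\ge cR^{-1/3}$, so that $R^{-1}2^{-m/2}\to0$ as $R\to0$. Hence $G(s,\varphi_*,0)\le-T/8$.

At either zero of $W$, we solve the first equation in (12) for $s$. By (11), the second equation then has a solution $\varphi_\varepsilon$ with $\varphi_\varepsilon-\varphi_*\asymp\varepsilon^{1/\nu}$. This gives a $T$-periodic response that tends to $\Gamma$. At $(T,\varphi_\varepsilon)$,

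$$0<\eta<1,\qquad \eta\asymp b_\varphi\asymp\varepsilon^{1-1/\nu}\gg\varepsilon. \tag{13}$$

**Step 4: stability.** The monodromy matrix $\Pi$ of the response is conjugate to the derivative of the perturbed return map in the variables $(s,E,j,\varphi,z')$. The elimination in Step 3 gives

$$\det(\mathrm{Id}-\Pi)=\varepsilon\,(c_2+o(1))\big(W_s\,b_\varphi+O(\varepsilon)\big),$$

where $c_2\ne0$ is the same for both zeros of $W$. By (13), we can choose the zero for which this determinant is positive.

The flow of (1) multiplies the symplectic form by $e^{-\varepsilon t}$, so $e^{\varepsilon T/2}\Pi$ is symplectic. Its eigenvalues belonging to $z'$ are simple and therefore remain on the unit circle. Denote the other four by $\lambda_1^{\pm1}$ and $\lambda_2^{\pm1}$, and put

$$x_i=2\cosh(\varepsilon T/2)-\lambda_i-\lambda_i^{-1}.$$

At $\varepsilon=0$, the derivative of the return map is block triangular, with the eigenvalues $1$, $1$ and those of $F'$. Hence $x_1+x_2=\eta+O(\varepsilon)$.

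Moreover, $\det(\mathrm{Id}-\Pi)$ equals $x_1x_2$ times a factor with a positive limit. Thus

$$0<x_1x_2=O(\varepsilon\eta)\ll(x_1+x_2)^2 .$$

Both $x_i$ are therefore real and lie in $(0,2)$. This implies $|\lambda_i^{\pm1}|<e^{\varepsilon T/2}$, so all eigenvalues of $\Pi$ lie inside the unit circle. ∎

### A.2 Proof of Theorem 3.1

*Proof.* **Step 1: normal form.** We use the unscaled coordinates (2), with $a(d-1)\ge20$, or with zero remainder in the integrable case. We remove harmonics $e^{i(k\theta+\sum n_i\varphi_i+k'\Omega t)}$ from $\mathcal H$ order by order in $\varepsilon$, up to order $22$. At order $\varepsilon^r$, only $|k'|\le r$ occurs.

For $|k'|,|n|\le22$, the divisor $\omega(k+\sum n_i\alpha_i)+k'\Omega$ vanishes at $\mathcal Z_{I_0}$ only if $n=0$ and $k=-k'$. All other such divisors are bounded away from zero in a fixed neighbourhood. Harmonics with $|n|>22$ are $O(|z|^{23})$.

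With $\psi=\theta-\Omega t$, a transformation $O(\varepsilon)$-close to the identity thus gives a system of the form (6) with Hamiltonian

$$h-\Omega I+\varepsilon\bar H_1(I,J_1,\dots,J_{N-1},\psi,\varepsilon)+\mathcal R .$$

In the relevant tube, $\mathcal R$ and its first two derivatives are $O(\varepsilon|z|^{20}+\varepsilon^{20})$. At $z=0$ and $\varepsilon=0$, the function $\bar H_1$ equals $-\frac12eA(I)\cos(\psi-\psi_0)$ plus a function of $I$.

Consider a solution that stays in the tube. For small $\delta$, we have

$$\frac{d|z|}{dt}\le-\frac\varepsilon4|z|+C\varepsilon^{20},$$

so eventually $|z|=O(\varepsilon^{19})$.

Let $I_*(\psi,\varepsilon)=I_0+O(\varepsilon)$ be the critical point in $I$ of the truncated Hamiltonian at $z=0$, and put $y=I-I_*$. If $h_{II}<0$, we reverse the signs of $y$ and of the Hamiltonian. We obtain

$$\dot\psi=Y_y+O(\varepsilon^{20}),\qquad \dot y=-Y_\psi-\varepsilon U'(\psi)-\varepsilon y+O(\varepsilon^{20}). \tag{14}$$

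Here $Y(y,\psi)$ vanishes at $y=0$, and

$$Y_y=(|h_{II}|+O(\delta))\,y,\qquad Y_\psi=O(\varepsilon y^2),\qquad U'=\pm\big(I_0+\tfrac12eA\sin(\psi-\psi_0)\big)+O(\varepsilon).$$

As $e>e_*$, the function $U'$ has exactly two zeros per period, both simple. We regard $\psi$ as a real variable. After reversing the signs of both $y$ and $\psi$ if necessary, the mean slope of $U$ is $-I_0+O(\varepsilon)$. The energy $\mathcal E=Y+\varepsilon U$ satisfies

$$\dot{\mathcal E}=-\varepsilon yY_y+O(\varepsilon^{20}). \tag{15}$$

**Step 2: $\psi$ is bounded above.** Let $\psi_1$ maximise $U+I_0\psi/2$ on $[0,\infty)$. Then $U(\psi_1)-U(\psi)\ge I_0(\psi-\psi_1)/2$ for $\psi\ge\psi_1$. The same holds at every translate of $\psi_1$ by a multiple of $2\pi$.

Suppose that the solution reaches such a point, again denoted by $\psi_1$, from the left at a time $t_1$. Then $y(t_1)\ge-C\varepsilon^{20}$, and $\dot y\ge c\varepsilon$ while $\psi$ is near $\psi_1$. Hence $\psi$ moves to the right after a time $O(\varepsilon^{19})$. As long as it does so, (15) and the bound $|y|\le C\delta$ give

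$$Y\ge\tfrac14\varepsilon I_0(\psi-\psi_1)-C\varepsilon^{20}(1+t-t_1).$$

Thus $y$ reaches the order $\sqrt\varepsilon$ within a time $O(\varepsilon^{-1/2})$. The same inequality then keeps $y$ above that order and makes it grow until the solution leaves the tube. This contradiction shows that $\psi$ is bounded above, and hence that $U(\psi)$ is bounded below.

**Step 3: approach to an equilibrium.** For a small constant $c_3>0$, the function $\mathcal L=\mathcal E+c_3\varepsilon yU'$ satisfies

$$\dot{\mathcal L}\le-c\varepsilon\,(y^2+\varepsilon U'^2)+C\varepsilon^{20}.$$

It therefore decreases at a rate of at least $\varepsilon^{20}$ outside a set $\mathcal N=\{y^2+\varepsilon U'^2\le C\varepsilon^{19}\}$. Each component of $\mathcal N$ has diameter $O(\varepsilon^9)$ and surrounds an equilibrium of the truncated system. On it, $\mathcal L$ varies by $O(\varepsilon^{19})$.

Any excursion from $\mathcal N$ to a distance $\varepsilon^4$ from that equilibrium lowers $\mathcal L$ by at least $c\varepsilon^{14}$. By Step 2, $\mathcal L$ is bounded below. The solution must therefore visit $\mathcal N$ at arbitrarily late times, but can make only finitely many such excursions. Eventually, it stays within $\varepsilon^4$ of one equilibrium.

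**Step 4: convergence.** At an equilibrium, the linearised truncated system consists of the block

$$\dot\psi=Y_{yy}\,y,\qquad \dot y=-\varepsilon U''\psi-\varepsilon y$$

and of rotations of the $z_k$ damped at the rate $\varepsilon/2$. It is a sink if $U''>0$ and a saddle if $U''<0$. Scaling $y$ by $\sqrt\varepsilon$ shows that it has an exponential dichotomy with rate $\varepsilon/2$ and constant $O(\varepsilon^{-1/2})$. Its Green's operator thus has norm $O(\varepsilon^{-3/2})$.

Within a distance $2\varepsilon^4$ of the equilibrium, the remaining terms of the full system have Lipschitz constant $O(\varepsilon^4)$. At the equilibrium, they are $O(\varepsilon^{20})$. By the contraction principle, exactly one solution stays in this neighbourhood for all $t\in\mathbb R$. It is $2\pi/\Omega$-periodic and has the stability type of the equilibrium. Every solution that stays in the neighbourhood for large $t$ converges to it. The two equilibria per period give the two responses of Definition 3.1. ∎

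### A.3 Proofs of Theorems 3.2 and 3.3

Let $\mathcal Y$ be the set of nonresonant interior points $I_0$ with two properties: $\alpha_0$ satisfies the Diophantine assumption of Proposition A.3, and, for arbitrarily small $R$, a broken resonance lies in a window with $\ell_c=1$. We first show that $\mathcal Z_I$ is unboundedly multistable for almost every $I\in\mathcal Y$.

Call $I$ *$n$-good* if some conservative periodic orbit $\Gamma$, off the backbone and within $1/n$ of $\mathcal Z_I$, has the following property. For $\Omega=\omega(I)$, each $e\in[(1+\frac2n)e_*(I),n]$ and all small $\varepsilon>0$, there is an asymptotically stable periodic response, and it tends to $\Gamma$ as $\varepsilon\to0$.

The map $I\mapsto\omega(I)$ is a diffeomorphism, and $e_*$ is continuous. By Proposition A.3, each point of $\mathcal Y$ is therefore the centre of arbitrarily small intervals of which at least a third is $n$-good. Lebesgue's density theorem, applied to outer measure, shows that almost every point of $\mathcal Y$ is $n$-good for every $n$. For such a point and any $e>e_*(I)$, we obtain infinitely many distinct orbits $\Gamma$. Any finite number of them yield distinct attractors for all small $\varepsilon>0$, as claimed.

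Since $\alpha_I\ne0$, the Diophantine assumption holds for almost every $I_0$. We restrict attention to these points.

*Proof of Theorem 3.2.* If $\alpha_0$ is not in the closure of the set of broken resonances, Proposition A.2(i) gives integrability near $\mathcal Z_{I_0}$. Theorem 3.1 then gives alternative (i).

All but countably many points of that closure are limits of broken resonances from both sides. At such a point, we can choose broken resonances for which $R=(l/m-\alpha_0)/\kappa$ is positive and arbitrarily small. Then $\ell_*=1$, and Proposition A.2(ii) shows that $I_0\in\mathcal Y$. Almost every such orbit is therefore unboundedly multistable. By Theorem 3.1, the conservative limit cannot be integrable near it. This is alternative (ii). ∎

*Proof of Theorem 3.3.* By analyticity, all but countably many orbits of the segment are nonresonant. Let $\mathcal Z_{I_0}$ be one of them. By Vinogradov's theorem [21], the prime multiples of any irrational number are equidistributed modulo $1$. Weyl's criterion then shows that the vectors $m(\alpha_0/2,\alpha_2,\dots,\alpha_{N-1})$, with $m$ prime, are dense modulo $1$.

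We can thus find primes $m\to\infty$ and odd integers $l$ such that $(l-m\alpha_0)/\kappa\to0^+$, while the numbers $e^{\pm2\pi im\alpha_k}$, $k\ge2$, tend to distinct limits other than $1$. The fraction $l/m$ is in lowest terms for large $m$, and it is broken by assumption.

Put $R=(l/m-\alpha_0)/\kappa$, so that $mR\to0$. The rescaled coordinates (2) form a window with $\ell_c=1$, $\sigma=\frac12$, $\delta=\frac1{64}$, $\Lambda=1/R$ and $\mu=R^L$. On this window, each $m\alpha_k$ varies by $O(mR)$, so $l/m$ lies in it. Hence almost every $I_0$ belongs to $\mathcal Y$. ∎

## References

[1] R.M. Rosenberg. The normal modes of nonlinear n-degree-of-freedom systems. *Journal of Applied Mechanics*, 29:7–14, 1962.

[2] G. Kerschen, M. Peeters, J.C. Golinval, and A.F. Vakakis. Nonlinear normal modes, part I: A useful framework for the structural dynamicist. *Mechanical Systems and Signal Processing*, 23:170–194, 2009.

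[3] M. Cenedese and G. Haller. How do conservative backbone curves perturb into forced responses? A Melnikov function analysis. *Proceedings of the Royal Society A*, 476, 2020. arXiv:1908.00721.

[4] M. Cenedese and G. Haller. Stability of forced-damped response in mechanical systems from a Melnikov analysis. *Chaos*, 30, 2020. arXiv:2005.00444.

[5] A.D. Morozov and L.P. Shil'nikov. On nonconservative periodic systems close to two-dimensional Hamiltonian. *Journal of Applied Mathematics and Mechanics*, 47:327–334, 1983.

[6] B. Greenspan and P. Holmes. Repeated resonance and homoclinic bifurcation in a periodically forced family of oscillators. *SIAM Journal on Mathematical Analysis*, 15:69–97, 1984.

[7] G. Haller and S. Ponsioen. Nonlinear normal modes and spectral submanifolds: existence, uniqueness and use in model reduction. *Nonlinear Dynamics*, 86:1493–1534, 2016.

[8] R. de la Llave and F. Kogelbauer. Global persistence of Lyapunov subcenter manifolds as spectral submanifolds under dissipative perturbations. *SIAM Journal on Applied Dynamical Systems*, 18:2099–2142, 2019.

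[9] U. Feudel, C. Grebogi, B.R. Hunt, and J.A. Yorke. Map with more than 100 coexisting low-period periodic attractors. *Physical Review E*, 54:71–81, 1996.

[10] C.S. Rodrigues, A.P.S. de Moura, and C. Grebogi. Emerging attractors and the transition from dissipative to conservative dynamics. *Physical Review E*, 80, 2009. arXiv:0808.3954.

[11] A.Yu. Kolesov and N.Kh. Rozov. The nature of the bufferness phenomenon in weakly dissipative systems. *Theoretical and Mathematical Physics*, 146:376–392, 2006.

[12] K.R. Meyer. Generic bifurcation of periodic points. *Transactions of the American Mathematical Society*, 149:95–107, 1970.

[13] E. Zehnder. Homoclinic points near elliptic fixed points. *Communications on Pure and Applied Mathematics*, 26:131–182, 1973.

[14] H. Poincaré. *Les Méthodes Nouvelles de la Mécanique Céleste*, volume I. Gauthier-Villars, Paris, 1892.

[15] R. de la Llave. On necessary and sufficient conditions for uniform integrability of families of Hamiltonian systems. In *International Conference on Dynamical Systems (Montevideo, 1995)*, Pitman Research Notes in Mathematics 362. Longman, 1996.

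[16] H. Ito. Convergence of Birkhoff normal forms for integrable systems. *Commentarii Mathematici Helvetici*, 64:412–461, 1989.

[17] U. Dressler. Symmetry property of the Lyapunov spectra of a class of dissipative dynamical systems with viscous damping. *Physical Review A*, 38:2103–2109, 1988.

[18] A.D. Bruno. Normalization of a Hamiltonian system near an invariant cycle or torus. *Russian Mathematical Surveys*, 44(2):53–89, 1989.

[19] K.R. Meyer and D.C. Offin. *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*. Springer, 3rd edition, 2017.

[20] M.-C. Arnaud, J.E. Massetti, and A. Sorrentino. On the fragility of periodic tori for families of symplectic twist maps. arXiv:2202.00313, 2022.

[21] I.M. Vinogradov. *The Method of Trigonometrical Sums in the Theory of Numbers*. Interscience, London, 1954.
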